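\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\pt}{\mathsf{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of triple Schubert positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
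\pagestyle{plain}
\begin{abstract}
We give a short proof of the theorem of Gao and Xiong, conjectured by Samuel, that triple Schubert coefficients are polynomials in the differences $t_i-y_j$ with nonnegative integer coefficients. Each coefficient is a multiple of the class of a torus-stable variety of $n\times n$ matrices, and positivity follows by setting the matrix entries to zero one at a time. No form of Graham's positivity theorem is used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The double Schubert polynomials $\Sch_w(\x;\bt)$, for $w\in S_\infty$, form a $\Z[\bt]$-basis of $\Z[\x,\bt]$, where $\x=(x_1,x_2,\ldots)$ and $\bt=(t_1,t_2,\ldots)$. In geometry they give the classes of Schubert varieties and of other loci defined by rank conditions \cite{fulton-flags}.

With a third sequence $\y=(y_1,y_2,\ldots)$, the \emph{triple Schubert coefficients} are defined by the finite expansion
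\begin{equation}\label{eq:main}
\Sch_u(\x;\y)\cdot\Sch_v(\x;\bt)=\sum_{w\in S_\infty}c_{u,v}^w(\y,\bt)\cdot\Sch_w(\x;\bt).
\end{equation}
They specialize to the ordinary Schubert structure constants at $\y=\bt=\mathbf{0}$ and to the equivariant ones at $\y=\bt$. The Grassmannian case goes back to Molev--Sagan \cite{molev-sagan} and Knutson--Tao \cite{knutson-tao}.

This note gives a new proof of the following theorem, which was conjectured by Samuel \cite[Conjecture~1.1]{samuel}.

\begin{theorem}[{Gao--Xiong \cite[Theorem~1.1]{gao-xiong}}]\label{thm:main}
Every coefficient $c_{u,v}^w(\y,\bt)$, with $u,v,w\in S_\infty$, belongs to $\N[t_i-y_j]_{i,j\geq1}$.
\end{theorem}

Positive combinatorial rules are known in special cases, such as separated descents or a dominant factor \cite{fan-guo-xiong,samuel,samuel-dominant}. As Gao and Xiong observed, the theorem also settles a conjecture of Kirillov \cite[Conjecture~1]{kirillov} on Macdonald's skew divided difference operators.

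\begin{corollary}[{\cite[Corollary~1.2]{gao-xiong}}]\label{cor:kirillov}
The polynomial $\partial_{w/v}\Sch_u(\x)$ has nonnegative coefficients for all $u,v,w\in S_n$.
\end{corollary}

Hwang \cite{hwang} has reproved Corollary~\ref{cor:kirillov} by identifying each of these coefficients with an ordinary structure constant. For Theorem~\ref{thm:main} itself, the only earlier proof we know is that of \cite{gao-xiong}. It passes to $\mathrm{GL}_{2n}$, proves a transversality lemma for a translated Schubert variety, and then applies a refinement of Graham's positivity theorem \cite{graham}. The refinement is an induction along a chain of unipotent groups, each normal in the next. Every step invokes \cite[Proposition~19.4.4]{AF} to replace a cycle by cycles stable under a larger solvable group.

The proof below needs none of these steps. We show that $c_{u,v}^w(\y,\bt)$ is a nonnegative multiple of the class of a torus-stable variety of $n\times n$ matrices, where the $(i,j)$ position has weight $t_i-y_j$ (Theorem~\ref{thm:matrix}). In a vector space, positivity is elementary (Lemma~\ref{lem:cut}): a variety either lies in a coordinate hyperplane, which contributes a weight as a factor, or can be cut by that hyperplane without changing its class. From Schubert calculus we use only Fulton's description of degeneracy loci and the transversality of opposite Schubert varieties. Versions of both are also inputs to \cite{gao-xiong}.

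The tools are classical, and our contribution is Theorem~\ref{thm:matrix} and its use here. Lemma~\ref{lem:cut} is the known positivity of multidegrees, and its proof is Joseph's recursion \cite{joseph}; see also \cite[Section~1.7]{knutson-miller}. Making a degeneracy locus generic by working over the space of all maps is a device used by Fulton--Lazarsfeld \cite{fulton-lazarsfeld}. Projecting an incidence variety over a Richardson variety is familiar from Pieri rules, including the triple ones in \cite{samuel-classical}. The case $v=w=\mathsf{id}$ of Theorem~\ref{thm:matrix} is the formula for the class of a matrix Schubert variety \cite{feher-rimanyi,knutson-miller}. For a different approach to Graham-type positivity, based on transversality, see Anderson \cite{anderson-graham,anderson-strong}.

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Positivity in a torus representation}\label{sub:cut}
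Varieties are complex and irreducible, and subvarieties are closed. Let $T$ be a torus. We identify a character $\chi$ with $c_1^T(\C_\chi)\in H_T^2(\pt)$. A $T$-stable subvariety $Y$ of a nonsingular $T$-variety $S$ has a class $[Y]_T\in H_T^*(S)$, written $[Y\subseteq S]_T$ when the ambient space matters. We put $[\varnothing]_T=0$. These classes obey the usual rules of intersection theory \cite{AF,fulton-IT}, among them the following.
\begin{enumerate}
\item[(a)] If $f\colon S\to S'$ is a proper equivariant map of nonsingular varieties, then $f_*$ is $H_T^*(\pt)$-linear and $f_*[Y]_T=d\,[f(Y)]_T$. Here $d$ is the degree of $Y\to f(Y)$ if $\dim f(Y)=\dim Y$, and $d=0$ otherwise.
\item[(b)] If $Y\cap Y'$ is empty, or is a variety along which $Y$ and $Y'$ are generically transverse, then $[Y]_T\cdot[Y']_T=[Y\cap Y']_T$.
\item[(c)] If $H\subset S$ is a nonsingular $T$-stable hypersurface not containing $Y$, then $[Y]_T|_H=\sum_k m_k[Y_k\subseteq H]_T$. Here the $Y_k$ are the components of $Y\cap H$, which are $T$-stable because $T$ is connected, and the $m_k$ are positive integers.
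\end{enumerate}
A representation $M$ of $T$ is equivariantly contractible, so $H_T^*(M)=H_T^*(\pt)$.

\begin{lemma}\label{lem:cut}
Let $Y$ be a $T$-stable subvariety of $M=\C_{\chi_1}\oplus\cdots\oplus\C_{\chi_N}$. Then
\[[Y\subseteq M]_T\in\N[\chi_1,\ldots,\chi_N].\]
\end{lemma}
\begin{proof}
Induct on $N$. For $N=0$ the class is $1$. For $N>0$, let $H$ be the sum of the first $N-1$ summands, so that $[H\subseteq M]_T=\chi_N$. If $Y\subseteq H$, then (a), applied to $H\hookrightarrow M$, gives
\[[Y\subseteq M]_T=\chi_N\cdot[Y\subseteq H]_T.\]
If $Y\not\subseteq H$, then, as restriction from $M$ to $H$ is the identity of $H_T^*(\pt)$, rule (c) gives
\[[Y\subseteq M]_T=\sum_k m_k\,[Y_k\subseteq H]_T.\]
In both cases the induction hypothesis for $H$ finishes the proof.
\end{proof}

\subsection{Schubert varieties and degeneracy loci}\label{sub:classical}
This subsection fixes notation and states the two classical facts that we use. Let $T=(\C^\times)^{2n}$, with $H_T^*(\pt)=\Z[t_1,\ldots,t_n,y_1,\ldots,y_n]$. Let $V$ and $V'$ be representations with bases $e_1,\ldots,e_n$ and $e'_1,\ldots,e'_n$, where $e_i$ has weight $-t_i$ and $e'_j$ has weight $-y_j$.

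Let $X$ be the variety of complete flags $F=(F_1\subset\cdots\subset F_n=V)$. We also write $F_p$ for the tautological bundles, and set $x_i=-c_1^T(F_i/F_{i-1})$. For $w\in S_n$, consider the flag with $F_p=\langle e_{w(1)},\ldots,e_{w(p)}\rangle$. The \emph{Schubert varieties} $X_w$ and $X^w$ are the closures of its orbits under the upper and lower triangular groups, respectively.

\smallskip
\noindent\textbf{Fact 1} (\cite[Section~1.3]{brion}). The intersection $R_v^w:=X^v\cap X_w$ is empty unless $v\leq w$ in Bruhat order. If $v\leq w$, it is a variety of dimension $\ell(w)-\ell(v)$, along which $X^v$ and $X_w$ are generically transverse.

\smallskip
\noindent\textbf{Fact 2} (\cite[Proposition~3.3 and Theorem~8.2]{fulton-flags}). For $u\in S_n$ and $1\leq p,q\leq n$, put $r_u(p,q)=\#\{i\leq p\mid u(i)\leq q\}$. Let $\Mat_u\subseteq\Mat_{n\times n}$ be the scheme of matrices whose top left $p\times q$ submatrix has rank at most $r_u(p,q)$ for all $p,q$. Then $\Mat_u$ is a variety of codimension $\ell(u)$. Moreover, let
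\[E_1\subset\cdots\subset E_n\longrightarrow Q_n\twoheadrightarrow\cdots\twoheadrightarrow Q_1\]
be equivariant maps of vector bundles on a nonsingular $T$-variety, with ranks given by the subscripts and $E_0=Q_0=0$. If the subscheme defined by the conditions $\rank(E_p\to Q_q)\leq r_u(p,q)$ has codimension $\ell(u)$, then its class is $\Sch_u(\mathbf{a};\mathbf{b})$, where
\[a_i=-c_1^T(E_i/E_{i-1}),\qquad b_j=-c_1^T\big(\ker(Q_j\to Q_{j-1})\big).\]

To match the conventions of \cite{fulton-flags}, dualize the bundles. The equivariant statement is the ordinary one on finite-dimensional approximations of the Borel construction. For the identity map of $V$, Fact~2 is the familiar formula \cite[Theorem~10.6.4]{AF}
\begin{equation}\label{eq:schubert}
[X^v]_T=\Sch_v(\x;\bt)\in H_T^*(X).
\end{equation}

\subsection{Triple Schubert coefficients in matrix space}\label{sub:matrix}
Given $u,v,w\in S_\infty$, choose $n$ so that $S_n$ contains them and every permutation contributing to \eqref{eq:main}, and so that every variable occurring in \eqref{eq:main} has index at most $n$. Set
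\[M=\Hom(V,V').\]
This representation of $T$ has weights $t_i-y_j$ for $1\leq i,j\leq n$. Since $X$ is projective, the projection $\pi\colon X\times M\to M$ is proper.

\begin{definition}\label{def:locus}
With $Q_q=V'/\langle e'_{q+1},\ldots,e'_n\rangle$, define the $T$-stable loci
\begin{align*}
\Omega_u&=\{(F,A)\in X\times M\mid \rank(F_p\xrightarrow{\,A\,}Q_q)\leq r_u(p,q)\text{ for all }p,q\},\\
Z_{u,v}^w&=\Omega_u\cap(R_v^w\times M).
\end{align*}
\end{definition}

\begin{theorem}\label{thm:matrix}
The locus $Z_{u,v}^w$ is empty or a variety, and
\[c_{u,v}^w(\y,\bt)=\pi_*[Z_{u,v}^w]_T\quad\text{in }H_T^*(M)=H_T^*(\pt).\]
\end{theorem}
\begin{proof}
Cover $X$ by Zariski open sets $U$ carrying a frame $f_1,\ldots,f_n$ of $V$ with $F_p=\langle f_1,\ldots,f_p\rangle$. Record $A$ by the matrix with rows $Af_1,\ldots,Af_n$. This identifies $U\times M$ with $U\times\Mat_{n\times n}$, and it turns $\Omega_u$ and $R_v^w\times M$ into
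\[U\times\Mat_u\qquad\text{and}\qquad(R_v^w\cap U)\times\Mat_{n\times n}.\]
Hence $\Omega_u$ is a variety of codimension $\ell(u)$, and Fact~2 gives $[\Omega_u]_T=\Sch_u(\x;\y)$. The two displayed loci impose conditions on different factors. So $Z_{u,v}^w$ is empty or a variety, and the intersection defining it is generically transverse.

By \eqref{eq:schubert}, the identity \eqref{eq:main} now reads, in $H_T^*(X\times M)$,
\[[\Omega_u]_T\cdot[X^v\times M]_T=\sum_{z\in S_n}c_{u,v}^z(\y,\bt)\cdot[X^z\times M]_T.\]
Multiply by $[X_w\times M]_T$. By Fact~1 and rule (b), we get
\[[Z_{u,v}^w]_T=[\Omega_u]_T\cdot[R_v^w\times M]_T=\sum_{z\leq w}c_{u,v}^z(\y,\bt)\cdot[R_z^w\times M]_T.\]
The projection $R_z^w\times M\to M$ lowers dimension for $z<w$ and is an isomorphism for $z=w$. By rule (a), applying $\pi_*$ to the right-hand side leaves $c_{u,v}^w(\y,\bt)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
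By Theorem~\ref{thm:matrix} and rule (a), the coefficient $c_{u,v}^w(\y,\bt)$ is zero or a positive integer multiple of the class of the $T$-stable subvariety $\pi(Z_{u,v}^w)\subseteq M$. The weights of $M$ are the $t_i-y_j$, so this class lies in $\N[t_i-y_j]_{i,j\geq1}$ by Lemma~\ref{lem:cut}.
\end{proof}

\begin{example}
Take $n=4$, $u=w=3124$ and $v=2134$, and write $Ae_i=\sum_j A_{ij}e'_j$. A flag in $R_v^w$ is determined by its line $F_1$, which can be any line in $\langle e_2,e_3\rangle$. The locus $\Omega_u$ is where $F_1\to Q_2$ vanishes. So $\pi$ maps $Z_{u,v}^w$ birationally onto the hypersurface $A_{21}A_{32}=A_{22}A_{31}$. Cutting by $A_{21}=0$ leaves the two components $A_{22}=0$ and $A_{31}=0$, whence
\[c_{u,v}^w(\y,\bt)=(t_2-y_2)+(t_3-y_1).\]
This agrees with the coefficient of $\Sch_w(\x;\bt)=(x_1-t_1)(x_1-t_2)$ in the expansion of $(x_1-y_1)(x_1-y_2)\cdot(x_1-t_1)$.
\end{example}

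\begin{remark}
Our construction is related to that of \cite{gao-xiong} as follows. Send $(F,A)$ to the graphs of the maps $A|_{F_p}$. This identifies $X\times M$ with the open set $E_n\cap V'=0$ in the variety of partial flags $E_1\subset\cdots\subset E_n\subset V'\oplus V$, and $\Omega_u$ becomes an open part of the Schubert variety of $u$. Thus $[\Omega_u]_T=\Sch_u(\x;\y)$ is one more instance of the formula for Schubert classes. The weights of $M$ are the roots of $\mathrm{GL}_{2n}$ that Gao and Xiong treat by enlarging a unipotent group. On this open set they belong to linear coordinates, which is why hyperplane sections suffice.
\end{remark}

For completeness we deduce Kirillov's conjecture as in \cite{gao-xiong}, through an identity of Samuel \cite[Section~2]{samuel}. Let $\partial_w$ be the divided difference operator of $w$ in the variables $\x$. The skew operators \cite{macdonald} are normalized here by $\partial_w(fg)=\sum_z\partial_{w/z}(f)\,\partial_z(g)$.

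\begin{proof}[Proof of Corollary~\ref{cor:kirillov}]
Apply $\partial_w$ to \eqref{eq:main} and then put $\bt=\x$. Since $\big(\partial_z\Sch_v(\x;\bt)\big)|_{\bt=\x}=\delta_{z,v}$ for all $z$ and $v$ \cite[Chapter~VI]{macdonald}, the result is $\partial_{w/v}\Sch_u(\x;\y)=c_{u,v}^w(\y,\x)$. By Theorem~\ref{thm:main} this lies in $\N[x_i-y_j]_{i,j\geq1}$, so its value at $\y=\mathbf{0}$ lies in $\N[\x]$.
\end{proof}

\end{document}
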